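\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}{\Large\bf Best constants in the gradient bounds\\[2mm]
for the heat semigroup on Heisenberg groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The heat semigroup on the Heisenberg group $\He^n$ satisfies
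$|\nabla P_tf|\le K_p(n)\,(P_t|\nabla f|^p)^{1/p}$, where the best constant
$K_p(n)$ does not depend on $t>0$. The cases $p=2$ and $p=1$ are the
inequalities of Driver--Melcher and of H.-Q.~Li. Bakry, Baudoin, Bonnefont, and
Chafa\"\i\ conjectured that $K_1(1)^2=K_2(1)^2=2$. We show that both equalities
are false: $K_p(n)$ is strictly decreasing in $p$ for every $n$, and
$K_2(1)^2>2.37$. We then find the best constants in high dimension. Uniformly in
$p\in[1,\infty]$, and so also for Li's inequality,
$K_p(n)=1+\frac2{3n}+o(\frac1n)$. The upper bound is obtained from a horizontal
vector field which combines a reflection with an imaginary translation of the
law of the L\'evy area.
\end{abstract}

\section{Introduction}

In \cite{DM}, Driver and Melcher raised the following question. Let $(P_t)$ be
the heat semigroup of the sub-Laplacian on the Heisenberg group $\He^n$ of
dimension $2n+1$, and let $\nabla$ be the horizontal gradient. Is there a finite
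constant $K$ such that
\begin{equation}\label{grad}
|\nabla P_tf|\le K\,\big(P_t|\nabla f|^p\big)^{1/p}
\end{equation}
for all $f$ and all $t>0$? (For $p=\infty$, the right hand side is
$K\sup|\nabla f|$.) We denote the least such constant by $K_p(n)$. By Jensen's
inequality, it is non-increasing in $p$.

On a Riemannian manifold, \eqref{grad} with $K=e^{-\kappa t}$ expresses a lower
bound on the Ricci curvature, and the best constant is the same for $p=1$ and
$p=2$. No such curvature bound holds on $\He^n$. What is known there may be
divided into three parts.

I) $n=1$, $p>1$. Driver and Melcher \cite{DM} proved that $K_p(1)<\infty$. They
also showed that $K_2(1)^2\ge2$.

II) $n=1$, $p=1$. H.-Q.~Li \cite{Li} proved that $K_1(1)<\infty$. Two further
proofs were given by Bakry, Baudoin, Bonnefont, and Chafa\"\i\ \cite{BBBC}, who
deduced logarithmic Sobolev and isoperimetric inequalities from this bound.

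III) $n\ge2$. The finiteness of $K_1(n)$ is a special case of the results of
Eldredge \cite{E} and of Hu and Li \cite{HL} on H-type groups. Eldredge also
obtained the lower bound $K_1(n)^2\ge(3n+5)/(3n+1)$.

Bakry et al.\ found the sharp reverse Poincar\'e inequality on $\He^1$, and
noticed that \eqref{grad} would reproduce it exactly if the constant were
$\sqrt2$. This led them to the conjecture \cite[Remark~3.2]{BBBC}
\begin{equation}\label{conj}
K_1(1)^2=K_2(1)^2=2 .
\end{equation}

Later work has mainly widened the range of validity of \eqref{grad}. We refer to
\cite{Z,MZ} for other groups of step two, and to \cite{BGS,GL} for
dimension-free inequalities obtained by tensorization. The recent paper
\cite{LY} establishes Li's inequality on all connected Lie groups of polynomial
growth, and leaves the question of its best constant open. We know of no earlier
determination of that constant, exact or asymptotic, on a Heisenberg group.

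In this paper, we settle conjecture \eqref{conj} and determine $K_p(n)$ to first
order in $1/n$. The paper is arranged as follows.

In Section~\ref{sec2}, we express $K_p(n)$ as the least norm of a horizontal
vector field with a prescribed divergence. We prove that $K_p(n)$ is strictly
decreasing in $p$, that Eldredge's bound is never attained, even by $K_2(n)$,
and that $K_2(1)^2>2.37$. Thus both equalities in \eqref{conj} fail.

In Section~\ref{sec3}, we estimate the heat kernel in the complex domain and
write down two fields with the required divergence. The first is an imaginary
translation of the kernel in the central variable. The second is essentially a
reflection, and it gives $K_1(n)\le n/(n-1)$ for $n\ge2$.

In Section~\ref{sec4}, we prove that
\[
K_p(n)=1+\frac2{3n}+o\Big(\frac1n\Big)\qquad\text{uniformly in }p\in[1,\infty].
\]
The main difficulty is the upper bound for $p=1$, which requires a pointwise
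estimate on the whole group. We combine the two fields with weights $1/3$ and
$2/3$, and add two divergence-free corrections near the set where the fields
have the same direction.

We do not find the exact value of $K_p(n)$ for a fixed $n$. That problem remains
open.

\section{Admissible fields and the constants $K_p(n)$}\label{sec2}

We realize $\He^n$ as $\C^n\times\R$ with the product
$(w,z)(\tilde w,\tilde z)=(w+\tilde w,\,z+\tilde z+\frac12\operatorname{Im}
\sum_j\bar w_j\tilde w_j)$. With $w_j=x_j+iy_j$, set
\[
X_j=\di_{x_j}-\tfrac12y_j\di_z,\qquad Y_j=\di_{y_j}+\tfrac12x_j\di_z,\qquad
L=\sum_j(X_j^2+Y_j^2),\qquad P_t=e^{tL/2}.
\]
We abbreviate $x=x_1$, $y=y_1$, $X=X_1$, $Y=Y_1$, and put
\[
\hat X=\di_x+\tfrac12y\di_z,\qquad w'=(0,w_2,\dots,w_n),\qquad
\rho=|w|^2,\qquad \rho'=|w'|^2 .
\]

A horizontal field $\sum_j(u_jX_j+v_jY_j)$ is identified with the $\C^n$-valued
function $u+iv$, and a dot denotes the real scalar product. Thus $X$ and $Y$
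correspond to $e=(1,0,\dots,0)$ and $ie$. The field $w$ is the Euler operator in
the variable $w$. The field $iw$ is $\Theta+\frac12\rho\,\di_z$, where
$\Theta=\sum_j(x_j\di_{y_j}-y_j\di_{x_j})$. Divergences are taken with respect
to the Lebesgue measure. As in \cite{BBBC}, test functions are real and smooth,
and all their derivatives have polynomial growth.

Let $\mu=h\,dw\,dz$ be the heat kernel measure at time 1, that is, the joint law
of a Brownian motion in $\C^n$ and its area. We write $\E$ and $\|\cdot\|_p$ for
the expectation and the norms with respect to $\mu$. The density $h$ is smooth
and positive. By the formula of L\'evy and Gaveau \cite{G},
\begin{equation}\label{levy}
h=(2\pi)^{-n}e^{-\rho/2}k_\rho(z),\qquad
\int_\R e^{tz}k_\rho(z)\,dz=e^{n\Lambda_0(t)+\rho\Lambda_1(t)},\quad
|\operatorname{Re}t|<2\pi,
\end{equation}
where
\begin{equation}\label{series}
\begin{split}
\Lambda_0(t)&=\log\frac{t/2}{\sin(t/2)}
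=-\sum_{j\ge1}\log\Big(1-\frac{t^2}{4\pi^2j^2}\Big),\\
\Lambda_1(t)&=\frac12\Big(1-\frac t2\cot\frac t2\Big)
=\sum_{j\ge1}\frac{t^2}{4\pi^2j^2-t^2}.
\end{split}
\end{equation}
In particular, $z$ has the Meixner distribution with Laplace transform
$(\cos\frac t2)^{-n}$. The direction of $w$ is uniform and independent of
$(\rho,z)$, and
\begin{equation}\label{mom}
\E\rho^k=2^kn(n+1)\dotsm(n+k-1),\qquad \E(z\mid w)=0,\qquad
\E(z^2\mid w)=\frac{n+\rho}{12}.
\end{equation}

Left translations, dilations, and unitary maps of $\C^n$ reduce \eqref{grad} to
the origin, to $t=1$, and to the direction $e$, cf.\ \cite{DM,E}. Since
$XP_1f(0)=\E\hat Xf$, we see that $K_p(n)$ is the least $K$ for which
\begin{equation}\label{red}
|\E\hat Xf|\le K\|\nabla f\|_p\qquad\text{for all test functions }f.
\end{equation}

\begin{definition}{\rm A horizontal field $V$, belonging to $L^q(\mu)$ for some
$q>1$, is {\it admissible} if $\E\hat Xf=\E(V\cdot\nabla f)$ for all test
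functions $f$.}\end{definition}

All moments of $\mu$ are finite, so $V$ is admissible if and only if
$\dv(hV)=\hat Xh$ in the sense of distributions. H\"older's inequality and the
Hahn--Banach theorem give
\begin{equation}\label{dual}
K_p(n)=\min\{\|V\|_{p'}:V\text{ admissible}\},\qquad 1\le p<\infty,
\end{equation}
where $p'$ is the conjugate exponent. All these constants are finite by
\cite{Li,E}.

\begin{theorem}\label{th1} Let $n\ge1$.

{\rm(i)} The function $p\mapsto K_p(n)$ is strictly decreasing on $[1,\infty]$.

{\rm(ii)} $K_2(n)^2>(3n+5)/(3n+1)$.

{\rm(iii)} $K_2(1)^2\ge5929/2501>2.37$.
\end{theorem}

\begin{remark}{\rm The lower bounds in \cite{DM,E} come from combinations of $x$
and $yz$. The proof of (ii) and (iii) starts from the same functions.}
\end{remark}

\noindent{\it Proof of Theorem~\ref{th1}}. (i) By monotonicity, it is enough to
rule out $K_p(n)=K_r(n)=K$ with $1\le p<r<\infty$. Let $V$ be a minimizer in
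\eqref{dual} for the exponent $p$. Then
$K\le\|V\|_{r'}\le\|V\|_{p'}=K$, and since $r'<p'$, we have $|V|=K$ a.e.

Choose test functions $f_k$ with $\|\nabla f_k\|_r=1$ and
$\E(V\cdot\nabla f_k)\to K$. By the uniform convexity of $L^r$, the gradients
$\nabla f_k$ converge to $V/K$. The Poincar\'e inequality on balls \cite{J}
shows that, after subtraction of constants, $f_k$ converges in
$L^r_{\rm loc}$ to a function $f$ with $\nabla f=V/K$. Admissibility now reads
\[
Lf+\nabla\log h\cdot\nabla f=K^{-1}\hat X\log h .
\]
By H\"ormander's theorem \cite{H}, $f$ is smooth. Hence $|\nabla f|=1$
everywhere.

We claim that $\di_zf=0$. The field $\nabla f$ is complete, and $f$ increases
with unit speed along its integral curves. Differentiating $|\nabla f|^2=1$ and
using $[X_j,Y_j]=\di_z$, we find that, along such a curve,
\[
\frac d{ds}\,\di_zf=0,\qquad \frac d{ds}\,\nabla f=i(\di_zf)\,\nabla f .
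\]
If $\di_zf\ne0$ on the curve, its projection to $\C^n$ is a circle, traversed
with some period $T$. After $k$ periods, $w$ is unchanged and $z$ has changed by
$k$ times a constant. The Carnot--Carath\'eodory distance from the starting
point is therefore $O(\sqrt k)$, while $f$ has increased by $kT$. This is
impossible, because $f$ is 1-Lipschitz. The claim follows.

Thus $f=f(w)$. Testing the admissibility of $V$ on $x$ gives $K\,\E\di_xf=1$.
Testing it on $yz$, and integrating by parts against the Gaussian law of $w$, we
get
\[
\tfrac12=K\,\E\big(z\,\di_yf+\tfrac12y\,\Theta f\big)
=-\tfrac12K\,\E(xf)=-\tfrac12K\,\E\di_xf=-\tfrac12 ,
\]
a contradiction.

(ii) By \eqref{red}, $K_2(n)^2$ is the supremum of
$J(f)=2\E\hat Xf-\E|\nabla f|^2$. We have $\nabla(yz)=z\,ie+\frac12y\,iw$, so
\eqref{mom} gives
\[
J(c_1x+c_2yz)=2c_1+c_2-c_1^2+c_1c_2-\tfrac14(3n+2)c_2^2 .
\]
Take $c_1=(3n+3)/(3n+1)$ and $c_2=4/(3n+1)$, and call this function $f_0$. Then
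$J(f_0)=(3n+5)/(3n+1)$. For $g=yB(\rho,z)$, averaging over the direction of $w$
yields
\[
\E\big(\hat Xg-\nabla f_0\cdot\nabla g\big)
=\frac{c_2}{8n}\,\E\big((3n+2-\rho)\rho B_z-8nzB-8\rho zB_\rho\big).
\]
For $B=\rho z$, this equals $-\frac43c_2(n+1)$ by \eqref{mom}. Hence $f_0$ is
not a critical point of $J$, and (ii) follows.

(iii) Let $n=1$ and $f=xA(\rho,z)+yB(\rho,z)$. In polar coordinates, we obtain
\begin{align*}
\E\hat Xf&=\E\big(A+\rho A_\rho+\tfrac14\rho B_z\big),\\
2\,\E|\nabla f|^2&=\E(A+2\rho A_\rho)^2+\E(B+2\rho B_\rho)^2
+\E\big(B+\tfrac12\rho A_z\big)^2+\E\big(A-\tfrac12\rho B_z\big)^2 .
\end{align*}
The first four moments of $\rho$ are $2,8,48,384$, and
\[
\E z^2=\tfrac14,\qquad \E\rho z^2=\tfrac56,\qquad
\E\rho^2z^2=\tfrac{14}3,\qquad \E z^4=\tfrac5{16}.
\]
Choose $A=14-z^2$ and $B=(15-\rho)z$. Then $\E\hat Xf=77/4$, and
\[
2\,\E|\nabla f|^2=\frac{3029}{16}+\frac{93}4+\frac{299}{12}+\frac{3607}{48}
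=\frac{2501}8 .
\]
By \eqref{red}, $K_2(1)^2\ge77^2/2501$.\quad$\blacksquare$

\begin{corollary} We have $K_1(1)^2>K_2(1)^2>2$. Thus neither equality in
\eqref{conj} holds.\end{corollary}

\section{The heat kernel and two admissible fields}\label{sec3}

For $n\ge3$, the Fourier transform of $k_\rho$ decays fast enough for $h$ to be
evaluated at $z-i$. We set
\[
a(w,z)=\frac{h(w,z-i)}{h(w,z)},\qquad R=\frac\rho n,\qquad u=\frac zn .
\]
We regard $h$ as a function of $(\rho,z)$ when writing $\di_\rho h$. The function
$\Lambda=\Lambda_0+R\Lambda_1$ has a positive second derivative on
$(-2\pi,2\pi)$, and $\Lambda'$ maps this interval onto $\R$. Let $t=t(R,u)$ be
the solution of $\Lambda'(t)=u$. It is smooth on $[0,\infty)\times\R$, and
\begin{equation}\label{tsmall}
t=\frac{12u}{1+R}+O(u^2)\qquad\text{as }u\to0,
\end{equation}
locally uniformly in $R$.

\begin{proposition}\label{est} As $n\to\infty$, the following hold.

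{\rm(a)} Uniformly on $\He^n$,
\[
|a|\le1+\frac1n\min\Big\{\frac6{1+R},\frac\pi{|u|}\Big\}+o\Big(\frac1n\Big).
\]

{\rm(b)} Uniformly for $(R,u)$ in a compact set,
\[
a=e^{it}+o(n^{-1/2}),\qquad \di_z\log h=-t+o(n^{-1/2}),\qquad
2\di_\rho\log h=-\tfrac t2\cot\tfrac t2+o(1).
\]
\end{proposition}

\noindent{\it Proof}. (a) By \eqref{series}, the Fourier transform
$\hat k_\rho(\lambda)$ is a completely monotone function of $\lambda^2$ which
vanishes at infinity. So $k_\rho$ is a mixture of centered Gaussian densities,
whose variance $S>0$ has some law $m$ (see \cite{PY} for such representations).
Let $\E_z$ denote expectation for the probability measure proportional to
$S^{-1/2}e^{-z^2/(2S)}m(dS)$, and put $v=1/(2S)$. Then
$a=\E_ze^{v+iz/S}$, and therefore
\[
|a|\le\E_ze^v\le1+\E_zv+\E_z(e^v-1)^2 .
\]
The density of $\E_z$ with respect to $\E_0$ decreases in $v$. Hence both
expectations on the right are largest at $z=0$.

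Let $[\,\cdot\,]$ be the average over $\lambda\in\R$ with the positive weight
$\hat k_\rho(\lambda)$. Fourier inversion gives
\[
\E_0v=\tfrac12[\lambda^2],\qquad
\E_0(e^v-1)^2=\big[\cosh(\sqrt2\lambda)-2\cosh\lambda+1\big].
\]
The functions $-\Lambda_0(i\lambda)$ and $-\Lambda_1(i\lambda)$ are both
$\lambda^2/24+O(\lambda^4)$ at zero, and both are comparable with
$\min(\lambda^2,|\lambda|)$ on $\R$. Rescaling $\lambda$ by $\sqrt{n+\rho}$, we
find, uniformly in $\rho$,
\[
\E_0v=\frac{6+o(1)}{n+\rho},\qquad
\E_0(e^v-1)^2=O\big([\lambda^4e^{2|\lambda|}]\big)=O(n^{-2}).
\]

By \eqref{series} again, $k_\rho$ is the convolution of $\pi e^{-2\pi|z|}$ with a
probability measure. Thus $|k_\rho'|\le2\pi k_\rho$, and
$\E_zv=-k_\rho'(z)/(2zk_\rho(z))\le\pi/|z|$. This proves (a).

(b) We invert the Laplace transform \eqref{levy} on the line $t+i\R$. Let
$\la\cdot\ra$ be the average over $\lambda\in\R$ with the complex weight
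\[
\exp\big(n\big(\Lambda(t+i\lambda)-\Lambda(t)-i\lambda\Lambda'(t)\big)\big).
\]
Then
\[
a=e^{it}\la e^{-\lambda}\ra,\qquad \di_z\log h=-t-i\la\lambda\ra,\qquad
\di_\rho\log h=-\tfrac12+\la\Lambda_1(t+i\lambda)\ra .
\]

Here $t$ stays in a compact subset of $(-2\pi,2\pi)$. Since $e^{\Lambda_1}$ is
the Laplace transform of a probability measure,
$\operatorname{Re}\Lambda_1(t+i\lambda)\le\Lambda_1(t)$. The function
$e^{\Lambda_0(t+i\lambda)-\Lambda_0(t)}$ is the characteristic function of a
density, and it decays exponentially. So the modulus of the weight is at most
$\exp(-cn\min(\lambda^2,|\lambda|))$ for some $c>0$.

After the substitution $\lambda=s/\sqrt n$, the weight converges to
$e^{-\Lambda''(t)s^2/2}$. By dominated convergence,
$\la\lambda\ra=o(n^{-1/2})$, and the average of any function which is
$O(\lambda^2e^{|\lambda|})$ is $O(1/n)$. All three formulas
follow.\quad$\blacksquare$

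\begin{proposition}\label{fields} The horizontal fields
\[
V_0=a\,e,\qquad
V_1=\frac n{n-1}\Big(e-\frac{\bar w_1w}\rho\Big)+\frac{w_1w}\rho
\]
are admissible, the first for all large $n$ and the second for $n\ge2$. Moreover,
\begin{equation}\label{normV1}
|V_1|^2=1+\Big(\frac{n^2}{(n-1)^2}-1\Big)\frac{\rho'}\rho .
\end{equation}
\end{proposition}

\begin{remark}{\rm The identity behind $V_0$ is the complex commutation used for
$n=1$ in the second proof of Li's inequality in \cite{BBBC}. The last term of
$V_1$ comes from rotation invariance, which is the basis of the first proof in
that paper. The first term of $V_1$ has no counterpart on $\He^1$.}\end{remark}

\noindent{\it Proof of Proposition~\ref{fields}}. Put
$D_\pm=2\di_\rho\pm\frac i2\di_z$. For a function $F(\rho,z)$, we have
$(X-iY)F=\bar w_1D_-F$, and $\hat Xh=\operatorname{Re}(\bar w_1D_+h)$. Write $h$
as an integral of $e^{-i\lambda z}$ by means of \eqref{levy}. Under the integral,
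$D_\pm$ acts as multiplication by
\[
-\frac{(\lambda/2)\,e^{\mp\lambda/2}}{\sinh(\lambda/2)},
\]
and the translation $z\mapsto z-i$ acts as multiplication by $e^{-\lambda}$.
Hence $D_+h=D_-(ah)$. Taking real parts, we get
\[
\hat Xh=X\operatorname{Re}(ah)+Y\operatorname{Im}(ah)=\dv(hV_0).
\]
The field $V_0$ is bounded by Proposition~\ref{est}(a).

Next, for $w\ne0$,
\[
\dv\Big(\frac{hx}\rho\,w\Big)=\frac{(2n-1)xh}\rho+2x\,\di_\rho h,\qquad
\dv\Big(\frac{hy}\rho\,iw\Big)=\frac{xh}\rho+\frac y2\,\di_zh .
\]
Together with $\dv(he)=2x\,\di_\rho h-\frac y2\di_zh$, this gives
\[
\dv\Big(h\Big(e-\frac{\bar w_1w}\rho\Big)\Big)=-\frac{2(n-1)xh}\rho,\qquad
\dv\Big(h\,\frac{w_1w}\rho\Big)=\hat Xh+\frac{2nxh}\rho .
\]
Thus $\dv(hV_1)=\hat Xh$. The identity also holds in the sense of distributions,
because $V_1$ is bounded and the set $\{w=0\}$ has codimension $2n$. Finally,
$\bar w_1w/\rho$ is the orthogonal projection of $e$ onto $\C w$, which implies
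\eqref{normV1}.\quad$\blacksquare$

\begin{corollary} For $n\ge2$, we have $K_1(n)\le n/(n-1)$.\end{corollary}

\noindent{\it Proof}. Apply \eqref{dual} to $V_1$.\quad$\blacksquare$

\section{The constants $K_p(n)$ for large $n$}\label{sec4}

\begin{theorem}\label{th2} We have
\[
\lim_{n\to\infty}n\big(K_1(n)-1\big)=\lim_{n\to\infty}n\big(K_\infty(n)-1\big)
=\frac23 .
\]
Consequently, $K_p(n)=1+\frac2{3n}+o(\frac1n)$ uniformly in $p\in[1,\infty]$.
\end{theorem}

\begin{remark}{\rm The square root of $(3n+5)/(3n+1)$ is
$1+\frac2{3n}+O(n^{-2})$. So Eldredge's lower bound, though never attained, is
correct to first order.}\end{remark}

\begin{remark}{\rm Semigroup interpolation, as in \cite[Section~6]{BBBC}, gives
the logarithmic Sobolev inequality for $\mu$ with constant $2K_1(n)^2$. By
Theorem~\ref{th2}, this is $2+\frac8{3n}+o(\frac1n)$, while the Gaussian constant
is 2. For the equivalence of \eqref{grad} with Lipschitz bounds for $P_t$ in
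Wasserstein distances, see \cite{K}.}\end{remark}

\noindent{\it Proof of Theorem~\ref{th2}}. Since $K_\infty(n)\le K_p(n)\le
K_1(n)$, we need a lower bound for $K_\infty(n)$ and an upper bound for $K_1(n)$.
We use the notation
\[
\eps=\frac1n,\qquad \xi=\frac x{\sqrt n},\qquad \upsilon=\frac y{\sqrt n},\qquad
\varrho=\frac{\rho'}n,\qquad Z=\frac z{\sqrt n},
\]
so that $R=\xi^2+\upsilon^2+\varrho$.

\medskip\noindent{\it The lower bound}. Fix $\Phi=\Phi(y,Z,\varrho)$ in
$C_0^\infty(\R^2\times(0,\infty))$, and put
\[
Q=\tfrac12\Phi_y^2+\tfrac18\varrho\,\Phi_Z^2,\qquad G=\tfrac12y\Phi_Z-Q,\qquad
\gamma=\sup|G| .
\]
Let $\theta$ be a smooth function on $\R$ whose derivative has compact support,
takes values in $[0,1]$, and equals 1 on $[-M,M]$. Consider
\[
f=x+\sqrt\eps\,\Phi+\eps\,\theta(x)G-\eps\gamma\,(x-\theta(x)).
\]
Uniformly on $\He^n$,
\begin{align*}
Xf&=1-\eps Q-\eps(1-\theta')(G+\gamma)+O(\eps^{3/2}),\\
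\hat Xf&=Xf+\eps\,y\Phi_Z+O(\eps^{3/2}).
\end{align*}
Furthermore, $Yf=\sqrt\eps\,\Phi_y+O(\eps(1+|x|))$, and the last $n-1$
coordinates of $\nabla f$ form a vector of length
$\frac12\sqrt{\eps\varrho}\,|\Phi_Z|+O(\eps)$. Since $G+\gamma\ge0$, it follows
that $|\nabla f|\le1+o(\eps)$ for $|x|\le2n^{1/4}$.

Let $\kappa$ be smooth, with $0\le\kappa'\le1$, with $\kappa'(s)=1$ for
$|s|\le\frac12n^{1/4}$, and with $\kappa'(s)=0$ for $|s|\ge n^{1/4}$. Then
$\|\nabla(\kappa\circ f)\|_\infty\le1+o(\eps)$. The function $\hat Xf$ is bounded
and $x$ is standard Gaussian, so $\E\hat X(\kappa\circ f)=\E\hat Xf+o(\eps)$.

The variable $z$ is a sum of $n$ independent planar areas. Hence
$(x,y,Z,\varrho)$ converges in law to $(x,y,Z,2)$, where $x,y,Z$ are independent
centered Gaussians with variances $1,1,\frac14$. We apply \eqref{red} and let
first $n$ and then $M$ tend to infinity. This gives
\[
\liminf_{n\to\infty}n\big(K_\infty(n)-1\big)\ge
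\E\big(y\Phi_Z-\tfrac12\Phi_y^2-\tfrac14\Phi_Z^2\big),
\]
where the expectation refers to the limit law. Now let $\Phi(\cdot,\cdot,2)$ tend
to $\frac43yZ$ in the Gaussian Sobolev space. The right hand side tends to
$\frac43-\frac29-\frac49=\frac23$.

\medskip\noindent{\it The upper bound}. We start from the admissible field
$V^\flat=\frac13V_0+\frac23V_1$. It satisfies
\begin{equation}\label{base}
\frac n2\big(|V^\flat|^2-1\big)=b_n-\frac n9\,|V_0-V_1|^2,
\end{equation}
where $b_n=\frac n6(|V_0|^2-1)+\frac n3(|V_1|^2-1)$. By
Proposition~\ref{est}(a) and \eqref{normV1}, uniformly on $\He^n$,
\begin{equation}\label{bn}
b_n\le\min\Big\{\frac2{1+R},\frac\pi{3|u|}\Big\}+\frac{2\rho'}{3\rho}+o(1)
\le\frac83+o(1).
\end{equation}

Fix $\eta\in(0,1)$ and put $N=2/\eta$. We write $P=(\xi,\upsilon,\varrho,u)$, and
we denote by $\Omega$ the compact set of those $P$ for which $R\le N$ and
$|u|\le N$. By \eqref{bn},
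\begin{equation}\label{far}
b_n\le\tfrac23+\eta+o(1)\qquad\text{if }P\notin\Omega .
\end{equation}
So $V^\flat$ has to be corrected only for $P\in\Omega$, and there only where
$V_0-V_1=O(\sqrt\eps)$.

Let us choose the cutoff functions. For $\varrho>0$, set $r=\xi^2+\varrho$ and
\[
\varphi=\frac4{4+\xi^2},\qquad \alpha=\frac{4\varphi}{9r},\qquad
\beta=\frac{4\varphi}{3(1+r)},\qquad b=\frac2{1+r}+\frac{2\varrho}{3r}.
\]
If $\varrho=2$, then
\[
b-\alpha-\beta-\frac23
=\frac{6(6-\xi^4)-4\varphi\,(9+4\xi^2)}{9(2+\xi^2)(3+\xi^2)}\le0,
\]
because $\varphi(9+4\xi^2)\ge9$. By continuity, there is $d\in(0,\frac12)$ such
that
\begin{equation}\label{typ}
b-\alpha-\beta\le\tfrac23+\eta\qquad\text{for }\xi^2\le N+1,\
|\varrho-2|\le2d .
\end{equation}
Let $\chi_1(\xi,\varrho)$ be a smooth function with values in $[0,1]$, supported
in this region, and equal to 1 for $\xi^2\le N$, $|\varrho-2|\le d$.

We also introduce
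\begin{equation}\label{Delta}
\zeta=\frac{12Z}{1+r},\qquad
\Delta=(\Delta_1,\Delta_2)=\Big(\zeta-\frac{2\xi y}r,\,-\frac{2\sqrt\varrho\,y}r\Big),
\qquad |\Delta|^2=\zeta^2-\frac{4\xi y\zeta}r+\frac{4y^2}r .
\end{equation}
On $\supp\chi_1$, $|\Delta|^2$ is a uniformly positive definite quadratic form in
$(y,Z)$. So we may choose $\chi_2\in C_0^\infty(\R^2)$, with values in $[0,1]$,
such that $\chi_2(y,Z)=1$ whenever $|\Delta|^2\le24$ for some
$(\xi,\varrho)\in\supp\chi_1$. Taking $\chi_2$ to be a slowly varying function of
$\log(y^2+Z^2)$, we may also assume that
\begin{equation}\label{slow}
|y\,\di_y\chi_2|+|Z\,\di_Z\chi_2|\le\eta .
\end{equation}
We put $\chi=\chi_1\chi_2$.

Finally, the smooth function $g(P)=2-\frac12\varrho\,t\cot\frac t2$ equals 2 when
$\varrho=0$, and it equals $2-\varrho$ when $u=0$. So it has no zeros on the
compact set
\[
\Gamma=\Omega\cap\big(\{\varrho=0\}\cup\{\upsilon=u=0,\ |\varrho-2|\ge d\}\big).
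\]
Let $\psi(P)$ be a smooth function with values in $[0,1]$, equal to 1 on
$\Gamma$, and with compact support in $\{g\ne0\}$. None of these functions
depends on $n$.

We now construct the two corrections. For a vector field $F$ and a function $B$,
write $\delta_FB=h^{-1}\dv(hBF)$. The error terms in the next two lemmas are
uniform on $\He^n$.

\begin{lemma}\label{corr1} There is a smooth horizontal field $U_1$, vanishing
for $P\notin\supp\psi$, such that $\dv(hU_1)=0$ and
\[
U_1=-3\eps\,\psi(P)\,e^{it}e+U_1'+o(\eps),
\]
where $U_1'=O(\eps)$ is orthogonal to $e$ and $ie$.\end{lemma}

\noindent{\it Proof}. Let $F$ be the horizontal field $w'$, which is the Euler
operator in $w_2,\dots,w_n$. Put
\[
B=B_1+iB_2=-3\eps^2\psi\,e^{it}/g,\qquad
U_1=(\delta_FB_1)X+(\delta_FB_2)Y-(\delta_XB_1+\delta_YB_2)F .
\]
The fields $X$ and $Y$ are divergence-free and commute with $F+2(n-1)$. Hence
$\dv(hU_1)=0$. By Proposition~\ref{est}(b),
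\[
\delta_FB=\big(2(n-1)+2\rho'\di_\rho\log h\big)B+2\varrho\,\di_\varrho B
=ngB+o(\eps).
\]
On $\supp\psi$, the same proposition shows that $X\log h$ and $Y\log h$ are
$O(\sqrt n)$. Thus $\delta_XB_1+\delta_YB_2=O(\eps^{3/2})$, while
$|F|=O(\sqrt n)$.\quad$\blacksquare$

\medskip
Let $j=iw'/|w'|$. In what follows, we identify a pair $(s_1,s_2)$ with the
horizontal vector $s_1\,ie+s_2\,j$.

\begin{lemma}\label{corr2} There is a smooth horizontal field $U_2$, vanishing
outside $\supp\chi$, such that $\dv(hU_2)=0$ and
\[
U_2=\eps\,(l+o(1))\,e+\sqrt\eps\,(\chi W+o(1)).
\]
Here the second term lies in the span of $ie$ and $j$, and
\[
l=\chi\big(\alpha(y^2-1)+\beta(Z\zeta-1)\big)-\alpha y\,\di_y\chi
-\beta Z\,\di_Z\chi,\qquad
W=\frac{2\varphi\,\xi}{9\sqrt\varrho}\,(\Delta_2,-\Delta_1).
\]
\end{lemma}

\noindent{\it Proof}. Put $B_1=-\eps\chi\alpha y$ and $B_2=-\eps\chi\beta z$, and
define
\[
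c_1=\delta_{\di_y}B_1+\delta_{\di_z}B_2,\qquad c_2=-\delta_{\di_x}B_1,\qquad
c_3=-\delta_{\di_x}B_2 .
\]
The field
\[
\tilde U=c_1\di_x+c_2\di_y+c_3\di_z
=c_1X+c_2Y+\big(c_3+\tfrac12yc_1-\tfrac12xc_2\big)\di_z
\]
satisfies $\dv(h\tilde U)=0$, since partial derivatives commute.

The horizontal field $2iw'/\rho'$ equals $\di_z+2\Theta'/\rho'$, where $\Theta'$
generates the simultaneous rotation of $w_2,\dots,w_n$. The field $\Theta'$ is
divergence-free, and it annihilates $h$, $\rho'$, and the $c_k$. So we may
replace $\di_z$ by $2iw'/\rho'$ without changing the divergence. This gives
\[
U_2=c_1e+c_2\,ie+\frac{2c_3+yc_1-xc_2}{\sqrt{\rho'}}\,j .
\]

On $\supp\chi$, Proposition~\ref{est}(b) and \eqref{tsmall} yield
$2\di_\rho\log h=-1+o(1)$ and $\sqrt n\,\di_z\log h=-\zeta+o(1)$. Therefore
\[
c_1=\eps(l+o(1)),\qquad c_2=\sqrt\eps\,(-\chi\alpha\xi y+o(1)),\qquad
c_3=-\chi\beta\xi Z+o(1).
\]
It remains to note that $\beta Z=\varphi\zeta/9$, so that
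\[
\Big(-\alpha\xi y,\ \frac{\alpha\xi^2y-2\beta\xi Z}{\sqrt\varrho}\Big)=W.
\quad\blacksquare
\]

The field $V=V^\flat+U_1+U_2$ is admissible, and $|V|-1\le\frac12(|V|^2-1)$. By
\eqref{dual}, it suffices to prove that
\begin{equation}\label{goal}
\limsup\,m_n\le\tfrac23+2\eta,\qquad m_n=\frac n2\big(|V|^2-1\big),
\end{equation}
where $V$ is evaluated along an arbitrary sequence of points with $w\ne0$ and
$n\to\infty$. We pass to subsequences freely.

If $P\to\infty$, then both corrections eventually vanish, and \eqref{goal}
follows from \eqref{base} and \eqref{far}. So we assume that $P$ converges.

Suppose that $n|V_0-V_1|^2\to\infty$. On $\supp\chi$, both $V_0$ and $V_1$ are
$e+O(\sqrt\eps)$, so $U_2$ eventually vanishes. Since $U_1=O(\eps)$, formula
\eqref{base} gives $m_n\to-\infty$.

We may therefore assume that $V_0-V_1=O(\sqrt\eps)$. Then
$V^\flat=e^{it}e+o(1)$, and Lemma~\ref{corr1} gives
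\begin{equation}\label{U1}
n\,V^\flat\cdot U_1=-3\psi(P)+o(1).
\end{equation}

If $\varrho\to0$, then $U_2$ eventually vanishes, and
$m_n\le b_n-3\psi(P)+o(1)$. When the limit of $P$ belongs to $\Omega$, it belongs
to $\Gamma$, and \eqref{bn} gives $\limsup m_n<0$. Otherwise we use \eqref{far}.

There remains the case where $\varrho$ has a positive limit. The last $n-1$
coordinates of $V_0$ vanish, and those of $V_1$ form a vector of length at least
$2|y|\sqrt{\rho'}/\rho$. Hence $y$ is bounded, and
\[
V_1=e+\sqrt\eps\,T_1+O(\eps),\qquad
T_1=\Big(\frac{2\xi y}r,\frac{2\sqrt\varrho\,y}r\Big).
\]
It follows that $a=1+O(\sqrt\eps)$. Since $t$ stays in a compact subset of
$(-2\pi,2\pi)$, Proposition~\ref{est}(b) implies that $t=O(\sqrt\eps)$. Thus $Z$
is bounded, and by \eqref{tsmall},
\[
V_0=e+\sqrt\eps\,T_0+o(\sqrt\eps),\qquad T_0=(\zeta,0),\qquad T_0-T_1=\Delta .
\]

We may assume that $(y,Z)$ converges. From now on, all variables denote their
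limits; in particular, $\upsilon=u=0$ and $R=r$. Put
$T=\frac13T_0+\frac23T_1$. By \eqref{base}, \eqref{bn}, \eqref{U1}, and
Lemma~\ref{corr2},
\begin{equation}\label{lim}
\limsup m_n\le b-\tfrac19|\Delta|^2+l+\chi\,T\cdot W+\tfrac12\chi^2|W|^2-3\psi .
\end{equation}

The vector $W$ is orthogonal to $\Delta$, so
$T\cdot W=T_0\cdot W=-\alpha\xi y\zeta$. By \eqref{Delta},
\[
\alpha y^2+\beta Z\zeta-\alpha\xi y\zeta=\tfrac19\varphi|\Delta|^2 .
\]
On $\supp\chi$, we have $\varrho\ge1$ and $\alpha,\beta\le1$. Hence \eqref{slow}
gives
\[
l+\chi\,T\cdot W\le\chi\big(\tfrac19\varphi|\Delta|^2-\alpha-\beta\big)+\eta,
\]
and also
\[
\tfrac12|W|^2=\frac{2\varphi^2\xi^2}{81\varrho}\,|\Delta|^2
\le\tfrac19\varphi\,\frac{\xi^2}4\,|\Delta|^2=\tfrac19(1-\varphi)|\Delta|^2 .
\]
Substituting these bounds into \eqref{lim} and using \eqref{typ}, we obtain
\[
\limsup m_n\le\chi\big(\tfrac23+\eta\big)
+(1-\chi)\big(b-\tfrac19|\Delta|^2\big)-3\psi+\eta .
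\]

This proves \eqref{goal} if $\chi=1$. If $\chi<1$, we recall that
$b\le\frac83$ and distinguish three cases.
\begin{itemize}
\item If $r>N$, then $b\le\frac23+\eta$.
\item If $r\le N$ and $|\varrho-2|\ge d$, then $P\in\Gamma$ and $\psi=1$.
\item If $r\le N$ and $|\varrho-2|<d$, then $\chi_1=1$ and $\chi_2<1$. Hence
$|\Delta|^2>24$ and $b-\frac19|\Delta|^2<0$.
\end{itemize}
In each case \eqref{goal} holds. Since $\eta$ is arbitrary,
$\limsup n(K_1(n)-1)\le\frac23$.\quad$\blacksquare$

\end{document}
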